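# A short proof of Lipschitz regularity and the Bochner inequality for harmonic map heat flows into CAT(0) spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang and Zhu proved that weak solutions of the harmonic map heat flow into a CAT(0) space are locally Lipschitz in space and time, and that their pointwise Lipschitz constant satisfies an Eells–Sampson inequality. We give a short proof of both statements. The main observation is that Reshetnyak's quadrilateral inequality controls the mixed distributional derivatives of $d^2(u(x,t),u(y,s))$. Consequently the two-point distance is a subsolution of a whole family of linear parabolic equations, one for each coupling of the two Laplacians. One coupling gives the Lipschitz bound, and another gives the Bochner inequality.

## 1. Introduction

Let $M$ be a complete smooth Riemannian $n$-manifold and $\Omega\subset M$ a bounded domain. We allow $\Omega=M$ if $M$ is compact. Let $(Y,d)$ be any complete CAT(0) space. Write $D$ for the distance on $L^2(\Omega,Y)$ and $E$ for the Korevaar–Schoen energy.

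A *weak solution of the harmonic map heat flow* with boundary data $\psi\in W^{1,2}(\Omega,Y)$ is a gradient flow $t\mapsto u_t=u(\cdot,t)$ of $E/2$ on the class
$$\{v\in W^{1,2}(\Omega,Y):\ d(v,\psi)\in W^{1,2}_0(\Omega)\},$$
starting from some $u_0$ in this class. It was constructed by Mayer [Ma] and Jost [J2] through the implicit Euler scheme. The additional constraint $E(v)\le E(\psi)$ imposed in [ZZ] does not change the flow, since no Euler step increases the energy.

**Theorem 1.** *Suppose that $\mathrm{Ric}\ge K$ on $\Omega$, and let $u$ be a weak solution.*

*(i) The map $u$ has a locally Lipschitz representative on $\Omega\times(0,\infty)$.*

*(ii) The function*
$$\ell(x,t)=\limsup_{y\to x}\frac{d(u(x,t),u(y,t))}{\operatorname{dist}(x,y)}$$
*is locally bounded and its spatial gradient is in $L^2_{\rm loc}(\Omega\times(0,\infty))$. Thus $\ell\in V_{2,\rm loc}\cap L^\infty_{\rm loc}$. In the sense of distributions,*
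$$(\Delta-\partial_t)\ell^2\ge 2|\nabla \ell|^2+2K\ell^2 .$$

### Previous proofs

Theorem 1 is due to Zhang and Zhu [ZZ, Theorem 1.3], who assume that $u_0$ has bounded image. They first prove Hölder continuity, and then Lipschitz continuity in time. Next they show that certain Hamilton–Jacobi envelopes are viscosity supersolutions, using heat kernel asymptotics, the parabolic Alexandrov–Bakelman–Pucci (ABP) estimate and Wasserstein contraction. Lin, Segatti, Sire and Wang [LSSW] obtained spatial Lipschitz regularity by elliptic regularization and a parabolic frequency function.

The simplest proof of Lipschitz regularity that I know is that of Lin and Wang [LW], for complete sources with bounded curvature and positive injectivity radius. They compare $u$ with its translate along a vector field, which is a flow for a different metric, and control the errors with the pull-back tensor estimates of [KS, §2.4]. A separate argument bounds $|\partial_tu|$, and Moser iteration concludes. On a curved source their differential inequality for the energy density has error terms, and it does not give (ii).

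Han, Zhang and Zhu [HZZ] extended both (i) and (ii) to RCD sources, again using Hamilton–Jacobi envelopes and an ABP estimate. We consider only smooth sources.

### What is new

The new result is Proposition 3: the function $d(u(x,t),u(y,t+\tau))$ is a distributional subsolution for every smooth orthogonal coupling of $\Delta_x$ and $\Delta_y$. Its proof needs no continuity of $u$. Both parts of Theorem 1 then follow by arguments about scalar functions, and the space and time bounds come from a single estimate.

We use only one variation of the flow, namely contraction towards a fixed point of $Y$. We need no Hölder theory, Moser iteration, viscosity solutions, ABP estimate, optimal transport or pull-back tensors. The bounded-image hypothesis is also unnecessary. No result of [ZZ], [LSSW], [LW] or [HZZ] is used.

Several ideas are borrowed. Maximizing a penalized two-point distance over $y$ comes from [ZZ18, ZZ]. Couplings on manifolds are classical [Ke, Cr]. Doubling the time variable is Kruzhkov's device [Kr], and treating an increment as an extra variable goes back at least to Brandt [Br]. Berg and Nikolaev [BN] read the quadrilateral inequality as a bound on mixed differences of $d^2$.

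## 2. Standard facts

All differential inequalities are meant in the sense of distributions.

**Geometry.** Besides triangle comparison, we use Reshetnyak's quadrilateral inequality [KS, Corollary 2.1.3]. For all $P,Q,\bar P,\bar Q\in Y$,
$$d^2(\bar P,Q)+d^2(P,\bar Q)\le d^2(P,\bar P)+d^2(Q,\bar Q)+2\,d(P,Q)\,d(\bar P,\bar Q).\tag{1}$$

**Energy.** Let $\nu$ be the multiple of Lebesgue measure on the unit ball of $\mathbb R^n\cong T_xM$ for which $\int\xi_i\xi_j\,d\nu=\delta_{ij}$. For $v\in L^2(\Omega,Y)$ set
$$e_h^v(x)=h^{-2}\int d^2\big(v(x),v(\exp_xh\xi)\big)\,d\nu(\xi).$$
Up to a factor $1+O(h^2)$, this is the usual approximate energy density. The energy $E(v)$ is the supremum of $\limsup_{h\to0}\int\phi\,e_h^v$ over $\phi\in C_c(\Omega)$ with $0\le\phi\le1$, and $W^{1,2}(\Omega,Y)=\{E<\infty\}$. We use the following facts about $v\in W^{1,2}(\Omega,Y)$ from [KS, Lemma 1.4.2 and Theorems 1.5.1, 1.6.2, 1.10].

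* **(E1)** There is $e_v\in L^1(\Omega)$ with $\int\phi\,e^v_h\to\int\phi\,e_v$ for all $\phi\in C_c(\Omega)$.
* **(E2)** For $\Omega'\Subset\Omega$ there are $C,h_0>0$, independent of $v$, with $\int_{\Omega'}e_h^v\le CE(v)$ for $h<h_0$.
* **(E3)** For $Y=\mathbb R$ one obtains the usual Sobolev space, and $e_v=|\nabla v|^2$.

For general $Y$, the triangle inequality therefore gives $d(P,v)\in W^{1,2}(\Omega)$ and $|\nabla d(P,v)|^2\le e_v$ for every $P\in Y$.

**The flow.** We need two properties from the general theory of gradient flows of convex functionals ([Ma, §2], [AGS, Theorem 4.0.4]).

* **(F1)** The curve $t\mapsto u_t$ is locally Lipschitz from $(0,\infty)$ to $L^2(\Omega,Y)$, and $E(u_t)\le E(u_0)$.
* **(F2)** If $0<h<t$ and $v\in W^{1,2}(\Omega,Y)$ equals $u_t$ outside a compact subset of $\Omega$, then
$$D^2(u_t,v)-D^2(u_{t-h},v)\le h\,\big(E(v)-E(u_t)\big).$$

We fix jointly measurable versions of $u(x,t)$ and of $e(x,t):=e_{u_t}(x)$.

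**Chain rule.** Let $L=\sum_{i=1}^nZ_i^2+Z_0$ with smooth vector fields $Z_i$, and write $Zw=(Z_1w,\dots,Z_nw)$. Suppose that $w\in W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$ in space-time and $(L-\partial_t)w\ge g\in L^1_{\rm loc}$. If $\theta$ is smooth and nondecreasing, then
$$(L-\partial_t)\theta(w)\ge\theta'(w)\,g+\theta''(w)|Zw|^2.\tag{2}$$
To see this, integrate by parts once and test with $\theta'(w)\phi$, which is admissible by mollification. By approximation, the positive part of such a subsolution is a subsolution.

**Mean value inequality.** Let $\mathcal L=a^{ij}\partial_i\partial_j+b^i\partial_i$ be uniformly elliptic with smooth coefficients on a bounded cylinder $U\subset\mathbb R^m\times\mathbb R$, and let $U'\Subset U$ be open. If $0\le w\in L^1(U)$ and $(\mathcal L-\partial_t)w\ge0$, then
$$\operatorname*{ess\,sup}_{U'}w\le C\int_Uw.\tag{3}$$
Here $C$ depends only on $U$, $U'$, the ellipticity constant and a $C^3$ bound for the coefficients.

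We recall the proof. Take a cutoff $0\le\chi\in C_c^\infty(U)$ equal to $1$ near $\overline{U'}$, and extend the coefficients from a neighbourhood of its support to the whole space. Given $0\le\eta\in C_c^\infty(U')$, solve $(\mathcal L^*+\partial_t)\zeta=-\eta$ backwards in time using the fundamental solution. This kernel is nonnegative, and outside a neighbourhood of its pole both it and its spatial gradient are bounded [Fr, Chapters 1–2]. Hence $\zeta\ge0$, and $\zeta+|\nabla\zeta|\le C\|\eta\|_1$ on the support of the derivatives of $\chi$. Testing with $\chi\zeta$ gives $\int w\eta\le C\|\eta\|_1\|w\|_1$, which is (3).

## 3. The distance to a point

The following inequality is known [ZZ, Corollary 3.5]; see [J1] for the elliptic case. We prove it directly.

**Lemma 2.** *For $P\in Y$, the function $f=d(P,u)$ satisfies $(\Delta-\partial_t)f^2\ge2e$. In particular, by (3), $f\in L^\infty_{\rm loc}(\Omega\times(0,\infty))$.*

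*Proof.* Fix $0\le\phi\in C_c^\infty(\Omega\times(0,\infty))$ and put $\lambda=1-\varepsilon\phi$, with $\varepsilon>0$ small. Below, $t$ ranges over a compact interval of $(0,\infty)$ containing the time support of $\phi$. Let $v_t(x)$ be the point of the geodesic from $P$ to $u_t(x)$ at distance $(\lambda f)(x,t)$ from $P$.

At a fixed time, comparison for the triangle $P,u(x),u(y)$ and the law of cosines give
$$d^2(v(x),v(y))\le\lambda(x)\lambda(y)\Big[d^2(u(x),u(y))-(f(x)-f(y))^2\Big]+\big((\lambda f)(x)-(\lambda f)(y)\big)^2 .$$
By (E1)–(E3), $v_t\in W^{1,2}(\Omega,Y)$ and
$$e_{v_t}\le\lambda^2(e-|\nabla f|^2)+|\nabla(\lambda f)|^2=\lambda^2e+\lambda\langle\nabla\lambda,\nabla f^2\rangle+f^2|\nabla\lambda|^2.$$
Integrating by parts, we obtain
$$E(v_t)-E(u_t)\le\varepsilon\int_\Omega(f^2\Delta\phi-2\phi e)+C\varepsilon^2.\tag{4}$$

Next, $d^2(u_t,v_t)=(1-\lambda)^2f_t^2$, while the CAT(0) inequality gives
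$$d^2(u_{t-h},v_t)\le\lambda\,d^2(u_{t-h},u_t)+(1-\lambda)f_{t-h}^2-\lambda(1-\lambda)f_t^2 .$$
Subtracting,
$$d^2(u_t,v_t)-d^2(u_{t-h},v_t)\ge\varepsilon\phi\,(f_t^2-f_{t-h}^2)-d^2(u_{t-h},u_t).$$
Integrate over $\Omega$, use (F1), (F2) and (4), and divide by $\varepsilon h$:
$$\int_\Omega\phi\,\frac{f_t^2-f_{t-h}^2}{h}\le\int_\Omega(f^2\Delta\phi-2\phi e)+C\varepsilon+\frac{Ch}{\varepsilon}.$$
Integrate in $t$, move the difference quotient onto $\phi$, and let $\varepsilon=\sqrt h\to0$. The result is $\iint f^2(\Delta+\partial_t)\phi\ge2\iint\phi e$. ∎

## 4. The two-point inequality

Theorem 1 is local. We therefore fix a strongly convex ball $B\Subset\Omega$ inside a coordinate chart, with diameter smaller than the injectivity radius at each of its points. Choose a smooth orthonormal frame $X_1,\dots,X_n$ on $B$, and write $\Delta=\sum_{i=1}^nX_i^2+X_0$. On $B\times B$, let $X_i$ act in the variable $x$, and let $X_i'$ denote the same field acting in $y$.

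For a smooth map $A:B\times B\to O(n)$, define the *coupling operator*
$$L_A=\Delta_x+\Delta_y+2\sum_{i,j=1}^nA_{ij}X_iX'_j .$$
Since $A$ is orthogonal,
$$L_A=\sum_{i=1}^nZ_i^2+Z_0,\qquad Z_i=X_i+\sum_jA_{ij}X_j'\quad(1\le i\le n),$$
where $Z_0$ is a smooth vector field with $x$-component $X_0$.

Fix $\tau\ge0$ and put
$$F(x,y,t)=d\big(u(x,t),u(y,t+\tau)\big),\qquad e=e(x,t),\qquad e'=e(y,t+\tau).$$
Then $|\nabla_xF|^2\le e$ and $|\nabla_yF|^2\le e'$. By (F1), the time difference quotients of $F$ are bounded in $L^2_{\rm loc}$. Together with Lemma 2, this shows that $F\in W^{1,2}_{\rm loc}\cap L^\infty_{\rm loc}$.

**Proposition 3.** *For every smooth $A:B\times B\to O(n)$, on $B\times B\times(0,\infty)$,*
$$(L_A-\partial_t)F^2\ge2|ZF|^2\qquad\text{and}\qquad(L_A-\partial_t)F\ge0 .$$

*Proof.* **Step 1: the pure derivatives.** Let $H=d^2(u(x,t),u(y,s))$. Apply Lemma 2 in $(x,t)$ with $P=u(y,s)$, and in $(y,s)$ with $P=u(x,t)$. By Fubini's theorem,
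$$(\Delta_x+\Delta_y-\partial_t-\partial_s)H\ge2e(x,t)+2e(y,s).$$
Test this with $\phi(x,y,t)\,\eta(s-t-\tau)$, where $\phi\ge0$ and $\eta$ is a mollifier. No derivative of $\eta$ appears, because $\partial_t+\partial_s$ annihilates $s-t$. Let $\eta$ tend to the Dirac mass, using (F1) and the continuity of translations of $e$ in $L^1_{\rm loc}$. We get
$$(\Delta_x+\Delta_y-\partial_t)F^2\ge2e+2e'.\tag{5}$$

**Step 2: the mixed derivatives, for constant $A$.** For $|\xi|<1$ and small $h$, put
$$\bar x=\exp_x\Big(h\sum_i\xi_iX_i(x)\Big),\qquad\bar y=\exp_y\Big(h\sum_{i,j}\xi_iA_{ij}X_j(y)\Big).$$
Apply (1) with $P=u_t(x)$, $\bar P=u_t(\bar x)$, $Q=u_{t+\tau}(y)$ and $\bar Q=u_{t+\tau}(\bar y)$. Suppressing $t$, we can write the result as
$$\begin{aligned}\big(F(\bar x,\bar y)-F(x,y)\big)^2\le{}&d^2(P,\bar P)+d^2(Q,\bar Q)\\&+\big[F^2(\bar x,\bar y)-F^2(\bar x,y)-F^2(x,\bar y)+F^2(x,y)\big].\end{aligned}$$
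Divide by $h^2$, integrate against $d\nu(\xi)$ and a test function $\phi(x,y,t)\ge0$, and let $h\to0$. The terms behave as follows.

* Since $F\in W^{1,2}_{\rm loc}$, the quotient $(F(\bar x,\bar y)-F(x,y))/h$ tends to $\xi\cdot ZF$ in $L^2_{\rm loc}$ for each $\xi$. By Fatou's lemma, the lower limit of the left side is at least $\int\phi\,|ZF|^2$.
* The first two terms on the right give $\int\phi\,\big(e_h^{u_t}(x)+e_h^{u_{t+\tau}}(y)\big)$. This tends to $\int\phi\,(e+e')$ by (E1), (E2) and dominated convergence.
* The bracket divided by $h^2$ is a difference quotient in $x$ of a difference quotient in $y$. It tends to $\sum_{i,j,k}\xi_i\xi_kA_{kj}X_iX_j'(F^2)$ in distributions, uniformly in $\xi$. Indeed, near the support of $\phi$, the maps $x\mapsto\bar x$ and $y\mapsto\bar y$ are diffeomorphisms depending smoothly on $(h,\xi)$. A change of variables moves both quotients onto $\phi$, where they converge uniformly.

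Since $\int\xi_i\xi_k\,d\nu=\delta_{ik}$, we conclude that
$$\sum_i\Big(X_iF+\sum_jA_{ij}X'_jF\Big)^2\le e+e'+\sum_{i,j}A_{ij}X_iX_j'(F^2).\tag{6}$$

**Step 3: variable $A$.** Using (6) for the constant matrices $A$ and $-A$, we see that the distribution $\sum A_{ij}X_iX'_j(F^2)$ lies between $-(e+e')$ and $e+e'$. It is therefore a locally integrable function. Orthogonal matrices span all matrices, so each $X_iX_j'(F^2)$ is locally integrable.

Thus (6) is an almost everywhere inequality between functions. Outside one null set it holds for a countable dense set of $A\in O(n)$, and hence for all $A\in O(n)$. We may therefore substitute $A=A(x,y)$. Combining the result with (5) gives
$$(L_A-\partial_t)F^2\ge2|ZF|^2.$$

Finally, let $F_\varepsilon=\sqrt{F^2+\varepsilon}$. By (2),
$$(L_A-\partial_t)F_\varepsilon\ge\frac{|ZF|^2}{F_\varepsilon}-\frac{F^2|ZF|^2}{F_\varepsilon^3}\ge0 .$$
Let $\varepsilon\to0$. ∎

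## 5. Proof of Theorem 1(i)

We choose a coupling that stays uniformly elliptic when a neighbourhood of the diagonal is magnified. For $0<h<1$, let
$$\begin{aligned}\mathcal L_h&=(1-h^2)L_{\rm Id}+h^2L_{-\rm Id}\\&=(1-h^2)\sum_{i=1}^n(X_i+X_i')^2+\sum_{i=1}^n(hX_i-hX_i')^2+X_0+X_0'.\end{aligned}$$
By Proposition 3, $(\mathcal L_h-\partial_t)F^2\ge0$.

In coordinates write $X_i=\sigma_i(x)\cdot\partial_x$, and substitute $y=x+hz$. In the variables $(x,z)$,
$$\begin{aligned}X_i+X_i'&=\sigma_i(x)\cdot\partial_x+\frac{\sigma_i(x+hz)-\sigma_i(x)}h\cdot\partial_z&&(0\le i\le n),\\ hX_i-hX_i'&=h\,\sigma_i(x)\cdot\partial_x-\big(\sigma_i(x)+\sigma_i(x+hz)\big)\cdot\partial_z&&(1\le i\le n).\end{aligned}$$
These fields extend smoothly to $h=0$. There the $2n$ fields with $i\ge1$ form a basis, since their matrix is block triangular with invertible diagonal blocks.

Fix balls $B''\Subset B'\Subset B$ and open intervals $J'\Subset J\Subset(0,\infty)$. It follows that for some $h_0>0$, the operators $\mathcal L_h$ with $h\le h_0$ have uniform ellipticity and $C^3$ bounds on $B'\times\{|z|<2\}$.

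Let $0\le\tau\le h\le h_0$. By (3), the triangle inequality, (E2) and (F1),
$$\begin{aligned}\operatorname*{ess\,sup}_{x\in B'',\ |z|<1,\ t\in J'}F^2(x,x+hz,t)&\le C\int_J\int_{B'}\int_{|z|<2}F^2(x,x+hz,t)\,dz\,dx\,dt\\&\le C\int_J\big(h^2E(u_t)+D^2(u_t,u_{t+\tau})\big)\,dt\\&\le Ch^2,\end{aligned}$$
with $C$ independent of $h$ and $\tau$.

Apply this with $h=2^{-j}h_0$ for all $j\ge0$, and use Fubini's theorem in $\tau$. On any open set $U\subset B''\times J'$ of coordinate diameter less than $h_0$, we obtain
$$d(u(p),u(q))\le C|p-q|\qquad\text{for almost every }(p,q)\in U\times U.$$

Call $p$ *good* if this holds for almost every $q$. Almost every point is good. If $p$ and $p'$ are good, choose points $q\to p$ that work for both, to get $d(u(p),u(p'))\le C|p-p'|$. Since $Y$ is complete, $u$ extends from the good points to a Lipschitz map on $U$.

These local representatives agree on overlaps. By (F1), the resulting map represents $u_t$ for every $t>0$. ∎

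## 6. Proof of Theorem 1(ii)

Fix a ball $B'\Subset B$ and an open interval $J\Subset(0,\infty)$. We first show that maximizing over $y$ turns subsolutions for a coupling into subsolutions of the heat equation.

**Lemma 4.** *Let $w\ge0$ be Lipschitz on $B'\times B\times J$ and vanish for $y$ outside a fixed compact subset of $B$. If $(L_A-\partial_t)w\ge0$, then $S(x,t)=\max_yw(x,y,t)$ satisfies $(\Delta-\partial_t)S\ge0$.*

*Proof.* For $0\le i\le n$ write $Z_i=X_i+V_i$, where $V_i$ differentiates only in $y$. Multiply each $V_i$ by a cutoff in $C_c^\infty(B)$ equal to $1$ near the $y$-support of $w$. We keep the notation $V_i,Z_i$ for the modified fields and put $L=\sum_{i=1}^n Z_i^2+Z_0$. Then $Lw=L_Aw$.

Let $b_i=\operatorname{div}_yV_i$ and $b=(b_1,\dots,b_n)$. Suppose that $G$ is smooth and equals $1$ for $y$ outside a compact subset of $B$. The divergence theorem gives
$$X_i\int_BG\,dy=\int_B(Z_i+b_i)G\,dy.$$
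Applying this twice,
$$(\Delta-\partial_t)\int_BG\,dy=\int_B\big[(L-\partial_t)G+2\,b\cdot ZG+cG\big]\,dy,$$
where $c=b_0+\sum_{i=1}^n(Z_ib_i+b_i^2)$. The functions $b$ and $c$ are bounded. By mollification, both identities hold in distributions when $G$ is only Lipschitz.

Take $G=e^{Nw}$ with $N\ge1$, and let $m=\int_BG\,dy$. The first identity reads
$$X_im=\int_B(NZ_iw+b_i)\,G\,dy.$$
By (2), $(L-\partial_t)G\ge N^2|Zw|^2G$. The second identity and the Cauchy–Schwarz inequality now give
$$(\Delta-\partial_t)m\ge\int_B|NZw+b|^2\,G\,dy-Cm\ge\frac{|\nabla m|^2}{m}-Cm,$$
with $C$ independent of $N$. By (2) again,
$$(\Delta-\partial_t)\frac{\log m}{N}\ge-\frac CN.$$
As $N\to\infty$, the functions $N^{-1}\log m$ converge to $S$ pointwise and boundedly. ∎

**The parallel coupling.** Take $\tau=0$, and let $u$ be the locally Lipschitz representative. Let $\Pi_{xy}$ be parallel transport along the unit-speed minimizing geodesic $\gamma$ from $x$ to $y$. Choose
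$$A_{ij}(x,y)=\langle\Pi_{xy}X_i(x),X_j(y)\rangle .$$
Then $Z_i=(X_i,\Pi_{xy}X_i)$, and $L_A\varphi=\sum_i\operatorname{Hess}\varphi(Z_i,Z_i)$ for the product metric.

Let $r=\operatorname{dist}(x,y)$. Off the diagonal we have the classical relations
$$Z_ir=0\quad(1\le i\le n),\qquad L_Ar\le-\int_\gamma\mathrm{Ric}(\dot\gamma,\dot\gamma)\le-Kr.$$
Indeed, let $W_i$ be the parallel field along $\gamma$ with initial value $X_i(x)$. The endpoints of the curve $\exp_\gamma(sW_i)$ move along the product geodesic with velocity $Z_i$. The length of this curve bounds their distance from above, with equality at $s=0$. Its first variation is $0$ and its second variation is $-\int_\gamma\langle R(W_i,\dot\gamma)\dot\gamma,W_i\rangle$. Summing over $i$ gives the claim.

Hence $\rho=e^{-Kt}r$ satisfies, off the diagonal,
$$Z\rho=0,\qquad(L_A-\partial_t)\rho\le0,\qquad(L_A-\partial_t)\rho^{-1}\ge0.\tag{7}$$

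**Approximating $\ell$.** By part (i), $F\le\Lambda\rho$ on $B\times B\times J$ for some $\Lambda>0$. For $\delta,k>0$ define
$$w_{k,\delta}=\Big(\frac{(F-\delta)_+}{\rho}-k\rho\Big)_+,$$
with value $0$ on the diagonal. This function takes values in $[0,\Lambda]$ and vanishes unless $\delta/\Lambda<\rho<\Lambda/k$. In particular, it is Lipschitz.

It is also a subsolution of $L_A-\partial_t$. By Proposition 3, $(F-\delta)_+$ is a nonnegative subsolution. By (7), so is its product with $\rho^{-1}$, because the cross term in the product rule vanishes. Adding the subsolution $-k\rho$ and taking the positive part preserves the property off the diagonal. Near the diagonal, $w_{k,\delta}=0$.

For large $k$, Lemma 4 therefore applies on $B'\times B\times J$. The Lipschitz function $S=S_{k,\delta}=\max_yw_{k,\delta}$ is a subsolution of the heat equation with $0\le S\le\Lambda$. By (2),
$$2\iint\phi\,|\nabla S|^2\le\iint S^2(\Delta+\partial_t)\phi\qquad\text{for all }0\le\phi\in C_c^\infty(B'\times J).\tag{8}$$

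**Passing to the limit.** Inequality (8), including the assertion $\nabla S\in L^2_{\rm loc}$, is preserved under uniformly bounded pointwise limits. Indeed, its right side converges and bounds the gradients in $L^2_{\rm loc}$, and its left side is weakly lower semicontinuous.

As $\delta\downarrow0$, the functions $S_{k,\delta}$ increase to $S_k=\sup_{y\in B\setminus\{x\}}(F/\rho-k\rho)_+$. At every point,
$$\limsup_{y\to x}\frac F\rho\ \le\ S_k\ \le\sup_{y:\ 0<\rho<\Lambda/k}\frac F\rho .$$
So $S_k\to e^{Kt}\ell$ everywhere on $B'\times J$ as $k\to\infty$.

Therefore $e^{Kt}\ell$ is bounded by $\Lambda$, has spatial gradient in $L^2_{\rm loc}$, and satisfies (8). That is,
$$(\Delta-\partial_t)\big(e^{2Kt}\ell^2\big)\ge2e^{2Kt}|\nabla\ell|^2 .$$
Dividing by $e^{2Kt}$ gives $(\Delta-\partial_t)\ell^2\ge2|\nabla\ell|^2+2K\ell^2$. The cylinders $B'\times J$ cover $\Omega\times(0,\infty)$, so the proof is complete. ∎
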